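# Generic Delone Hamiltonians have purely singular continuous spectrum

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $0<2r\le R$. Let $\mathbb D$ be the space of sets $\omega\subset\mathbb R^d$ whose points are at least $2r$ apart and whose closed $R$-balls cover $\mathbb R^d$, with the topology of local Hausdorff convergence. For a real, bounded, compactly supported $v$, put
$$H_\omega=-\Delta+\sum_{x\in\omega}v(\cdot-x).$$

**Previous results.** Lenz and Stollmann [LS, Theorem 3.2], building on Simon's Wonderland theorem [S], assume that two periodic sets $\gamma,\tilde\gamma\in\mathbb D$ have different spectra. They prove that generically the spectrum contains, and is singular continuous in, the set
$$U=\big(\sigma(H_\gamma)^\circ\setminus\sigma(H_{\tilde\gamma})\big)\cup\big(\sigma(H_{\tilde\gamma})^\circ\setminus\sigma(H_\gamma)\big).$$
This reaches only energies in a gap of some periodic operator. For smooth $v$ and $d\ge2$, each such $U$ is bounded, by the Bethe–Sommerfeld theorem [Pa]. The later localisation results of Klopp, Loss, Nakamura and Stolz [KLNS], and the density and meagreness results of Müller and Rojas-Molina [MR], concern the bottom of the spectrum. To my knowledge, the generic spectral type at general energies was unknown for every $d\ge2$.

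**Theorem.** *Let $d\ge1$ and $0<2r\le R$. Let $v\ne0$ in $L^\infty(\mathbb R^d)$ be real and compactly supported. For all $\omega$ in a dense $G_\delta$ subset of $\mathbb D$, the entire spectrum of $H_\omega$ is purely singular continuous, and it equals $\Sigma=\overline{\bigcup_{\omega'\in\mathbb D}\sigma(H_{\omega'})}$.*

Thus $U$ is replaced by the whole spectrum. The hypothesis of [LS] is replaced by $v\neq0$, which is necessary. No sign, symmetry or smoothness of $v$ is required.

**Method.** The main task is to exclude absolutely continuous spectrum for $d\ge2$. An absolutely continuous state radiates to infinity. We displace points at distance about $N$ by about $N^{-1/2}$, so that a fixed fraction of the wave returns at time $2N$. This echo is incompatible with a generic continuity property of spectral measures.

The mirror is a static analogue of the time mirrors of physics [Re]. Using scatterers at widely separated scales goes back to Pearson [Pe]. Optical ideas also appear in the recent counterexample of Becker and Yang to Simon's $L^2$ conjecture [BY], which we do not use.

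We write $(f,g)=\int fg$ for the *bilinear* pairing, $\langle f,g\rangle=(\bar f,g)$, and $\|\cdot\|_s$ for the $H^s$ norm. Each $e^{-itH_\omega}$ is symmetric for $(\cdot,\cdot)$.

## 2. Reduction to an echo estimate

We use the following facts from [LS].

- $\mathbb D$ is compact and metrizable, and $\omega\mapsto H_\omega$ is strong resolvent continuous.
- Absence of eigenvalues and absence of absolutely continuous spectrum are $G_\delta$ conditions. Having spectrum in a given open interval is an open condition.
- Periodic sets are dense.
- Given $\omega,\omega'\in\mathbb D$ and $L>0$, some element of $\mathbb D$ agrees with $\omega$ on $[-L,L]^d$ and with $\omega'$ outside $[-L-3R,L+3R]^d$.

Periodic operators have no eigenvalues [T], so generically there are none. If a rational open interval meets $\Sigma$, this is witnessed by a compactly supported approximate eigenfunction of some $H_{\omega'}$. Gluing in distant translates of $\omega'$ shows that the spectrum meets this interval for a dense open set of $\omega$. Hence $\sigma(H_\omega)=\Sigma$ generically.

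A *crystal* will mean a set with a cubic period lattice, minimal distance $>2r$ and covering radius $<R$. To obtain one, take a maximal $2r$-separated subset of a large cubic torus, lift it, and dilate it slightly. Small displacements of the points of a crystal give sets in $\mathbb D$.

A *finite modification* of $\gamma$ is an element of $\mathbb D$ that agrees with $\gamma$ outside a bounded set. Finite modifications are dense. By Birman's theorem [RS, Theorem XI.10], a bounded compactly supported change of a bounded potential has complete wave operators, on $\mathbb R^d$ or on a flat cylinder.

**The case $d=1$.** Displace the points of a sparse periodic subset of a crystal independently by $0$ or $s$, with $s\ne0$ small. This is a Bernoulli–Anderson model with periodic background, whose single-site potential $v(\cdot-s)-v$ is nonzero and supported in one cell. Such a model almost surely has pure point spectrum [DSS]. The finite modifications of one realization form a dense set without absolutely continuous spectrum. This proves the theorem for $d=1$.

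From now on $d\ge2$. Let $\mu^\xi_\omega$ be the spectral measure of $\xi$ for $H_\omega$.

**Lemma 1.** *Fix $\xi\in L^2$. For a residual set of $\omega_*$ the following holds. If $I$ is a bounded interval and $\zeta=1_I(H_{\omega_*})P_{ac}(H_{\omega_*})\xi$, then $\mu_\omega^\zeta\to\mu^\zeta_{\omega_*}$ in total variation as $\omega\to\omega_*$.*

*Proof.* Let $f_\omega$ be the density of the absolutely continuous part of $\mu^\xi_\omega$. For local convergence in measure, $\omega\mapsto f_\omega$ is a pointwise limit of continuous maps, namely Poisson integrals. By Baire's theorem its continuity points are residual. Let $\omega_*$ be one.

Choose a real $\chi\in C_c(\mathbb R)$ with $\|\chi(H_{\omega_*})\xi-\zeta\|<\varepsilon$. The singular part of $\chi^2\mu^\xi_{\omega_*}$ then has mass below $\varepsilon^2$. As $\omega\to\omega_*$, we have $\chi(H_\omega)\xi\to\chi(H_{\omega_*})\xi$ and $\int\chi^2\min(f_\omega,f_{\omega_*})\to\int\chi^2f_{\omega_*}$. Hence
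$$\limsup\|\chi^2\mu^\xi_\omega-\chi^2\mu^\xi_{\omega_*}\|\le2\varepsilon^2.$$
Now use $\|\mu_\omega^f-\mu_\omega^g\|\le\|f-g\|(\|f\|+\|g\|)$ and let $\varepsilon\to0$. ∎

**Proposition 2 (echo).** *There is a crystal $\gamma$ such that almost every energy lies in a bounded open interval $I$ with the following property, for some $c_I>0$. Let $\omega$ be a finite modification of $\gamma$, and let $\zeta$ be a unit vector in the range of $1_I(H_\omega)P_{ac}(H_\omega)$. Then there are $\omega_n\to\omega$ and $t_n\to\infty$ with*
$$|(\zeta,e^{-it_nH_{\omega_n}}\zeta)|\ge c_I .$$

*Proof of the Theorem.* Take countably many such intervals covering almost every energy, and a countable total set of real vectors $\xi$. Let $\omega_*$ satisfy Lemma 1 for all these $\xi$. Suppose that one of the resulting vectors $\zeta$ is nonzero. It is real, and we normalize it.

By Lemma 1, $1_I(H_\omega)P_{ac}(H_\omega)\zeta\to\zeta$ as $\omega\to\omega_*$. Applying Proposition 2 along finite modifications tending to $\omega_*$ gives $\omega_n\to\omega_*$ and $t_n\to\infty$ with $|\widehat{\mu^\zeta_{\omega_n}}(t_n)|\ge c_I/2$. This contradicts Lemma 1 and the Riemann–Lebesgue lemma. So $P_{ac}(H_{\omega_*})=0$. ∎

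The rest of the paper proves Proposition 2.

## 3. A crystal that backscatters

For real $V\in L^\infty(\mathbb T^d)$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $h(k)=(-i\nabla+k)^2+V$. For real $k$ let $E_1(k)\le E_2(k)\le\dots$ be its eigenvalues.

A *ray* is a point $p=(n,k)$ of $X=\mathbb N\times(\mathbb R^d/2\pi\mathbb Z^d)$. It has energy $E=E_n(k)$ and Bloch wave $\phi_p=e^{ik\cdot x}u_p(x)$, with $u_p$ a normalized eigenfunction. If $E$ is simple, the ray has velocity $w=\nabla E_n(k)$ and, when $w\ne0$, direction $\theta=w/|w|$.

Let $\mathcal B$ be the complex manifold of those $(k,E)\in(\mathbb C^d/2\pi\mathbb Z^d)\times\mathbb C$ for which $E$ is an algebraically simple eigenvalue of $h(k)$.

**Lemma 3.** *(a) One connected component $\mathcal M$ of $\mathcal B$ contains almost every ray.*

*(b) If $E_n(k)=E_{n'}(k+q)$ on an open set of real $k$, then $q\in2\pi\mathbb Z^d$.*

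Part (a) is a form of irreducibility of the Bloch variety. That is due to Knörrer and Trubowitz for $d=2$ [KT], and to Liu for continuous potentials in all dimensions [L]. We give a proof because we need measurable potentials, simplicity, and the asymptotics (1).

*Proof.* We prove (a) by induction from the trivial case $d=0$. Write $k=(t,\tilde k)$. Let $\tilde h(\tilde k)$ be the fibre operator in dimension $d-1$ with potential $\int_0^1V\,dx_1$, and let $\tilde{\mathcal M}$ be its component.

Let $\beta\to\pm\infty$ and $|t-i\beta|\le1$, with complex $\tilde k,\nu$ bounded. On Fourier modes $m$ with $m_1\ne0$, the free symbol of $h(k)-t^2-\nu$ has modulus at least $c(|\beta|+|m|^2)$. The Schur complement formula therefore gives
$$(h(t,\tilde k)-t^2-\nu)^{-1}\to(\tilde h(\tilde k)-\nu)^{-1}\oplus0\tag{1}$$
in norm from $L^2$ to $H^1$, locally uniformly off the spectrum of $\tilde h$. So any compact path $(\tilde k,\nu)$ in $\tilde{\mathcal M}$ lifts, for all large $\beta$ and continuously in $\beta$, to a path $(i\beta,\tilde k,-\beta^2+\nu+o(1))$ in $\mathcal B$. All these points lie in one component, which we call $\mathcal M$.

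Fix a real $\tilde k$. The pairs $(t,E)$ with $E\in\sigma(h(t,\tilde k))$ form an analytic curve in $\mathbb C^2$. Its real points lie on real analytic arcs. Let $\mathcal C$ be an irreducible component containing such an arc. It is invariant under conjugation. Since the free operator is normal, each point of $\mathcal C$ satisfies, for some $m\in\mathbb Z^d$,
$$\big|E-(t+2\pi m_1)^2-|\tilde k+2\pi\tilde m|^2\big|\le\|V\|_\infty.\tag{2}$$
If $\operatorname{Im}t$ were bounded on $\mathcal C$, then for large $c$ the function $((t+ic)(E+c))^{-1}$ would be holomorphic on $\mathcal C$ and vanish at infinity. This violates the maximum principle. So $\operatorname{Im}t$ is unbounded above on $\mathcal C$.

This proves (b). Indeed, some such $\mathcal C$ satisfies (2) for both $k$ and $k+q$. Imaginary parts give $|\operatorname{Im}t|\operatorname{dist}(q_1,2\pi\mathbb Z)\le\|V\|_\infty$, so $q_1\in2\pi\mathbb Z$. The other coordinates are treated alike.

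For (a), we may assume that all eigenvalues of $\tilde h(\tilde k)$ belong to $\tilde{\mathcal M}$. Fix a large $\beta_1$. For $\operatorname{Im}t>\beta_1$, the integer $m_1$ in (2) is unique and locally constant. After translating $t$ by a multiple of $2\pi$, the part $\mathcal C_1$ of $\mathcal C\cap\{\operatorname{Im}t>\beta_1\}$ where $m_1=0$ is nonempty.

Put $\nu=E-t^2$ on $\mathcal C_1$. Then $|\operatorname{Im}\nu|\le\|V\|_\infty$, and the modes $m_1\neq0$ of a normalized eigenfunction have norm $O(1/\operatorname{Im}t)$. Hence
$$\operatorname{dist}\big(\nu,\sigma(\tilde h(\tilde k))\big)\le C/\operatorname{Im}t.\tag{3}$$

Some point of $\mathcal C_1$ has $\operatorname{Re}\nu\le(\operatorname{Im}t)^{1/d}$. Otherwise, with $c=(1+\|V\|_\infty)^{-1}$, the harmonic function
$$\operatorname{Im}t-\varepsilon\operatorname{Re}e^{c\nu}-\varepsilon\log|t|$$
tends to $-\infty$ at infinity in $\mathcal C_1$. It is then at most $\beta_1$ by the maximum principle, which is absurd as $\varepsilon\to0$.

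Let $\beta_2$ be $\operatorname{Im}t$ at such a point. The operator $\tilde h(\tilde k)$ has $O(\beta_2^{1/2})$ eigenvalues below $\beta_2^{1/d}+2$. So some $\nu_0>\beta_2^{1/d}$ is at distance at least $c\beta_2^{-1/2}$ from its spectrum. By (3), $\operatorname{Re}\nu\ne\nu_0$ over the half-plane $\operatorname{Im}t>\max(\beta_1,\beta_2/2)$. The part with $\operatorname{Re}\nu<\nu_0$ projects properly and openly to this half-plane, hence onto it.

Thus $\mathcal C$ has points with $t=i\beta$, $\beta\to\infty$, and $\nu$ bounded. By (1), $\mathcal C$ meets $\mathcal M$. Its non-simple points therefore form a discrete set, and the rest of $\mathcal C$ is connected and lies in $\mathcal M$. Fubini's theorem gives (a). ∎

Since $\hat v\ne0$, we can choose the axes so that $\tilde v=\int v\,dx_1\ne0$. We translate and rescale a crystal $\gamma$, rescaling $v,r,R$ and the energy accordingly, so that $\gamma$ is $\mathbb Z^d$-periodic and contains $\mathbb Z^d$. Write $H_0=H_\gamma=-\Delta+V$. Moving the point $0$ in direction $e_2$ has first variation
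$$b(f,g)=\int v\,\partial_2(fg)\,dx.$$
Call a ray *regular* if it is simple and
$$\det E''\ne0,\qquad w\cdot(E'')^{-1}w\ne0,\qquad b(\phi_p,\phi_p)\ne0.$$

**Lemma 4.** *The crystal can be chosen so that almost every ray is regular.*

*Proof.* By Lemma 3 and analyticity, it suffices to verify each condition at one point of $\mathcal M$. The band $E_1$ has a unique, simple, nondegenerate minimum at $k=0$ [KS]. This settles the two conditions on $E''$. Also, the rays at an energy slightly above $E_1(0)$ form a small strictly convex sphere. Let $Z$ be the connected analytic manifold of pairs $(k,k')$ on a common sphere of this kind.

*Step 1: $b(\phi_k,\phi_{k'})\not\equiv0$ on $Z$.* Suppose otherwise. For $p=(k,E)$ put $p^*=(-k,E)$, which lies in $\mathcal B$ by transposition. By analytic continuation over the connected manifold $\mathcal M\cap\{w\ne0\}$, we have $b(\phi_{p^*},\phi_{p'})=0$ whenever $p$ lies in this manifold and $p'$ is near $p$ with the same energy.

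Take for $p$ the lift at $t=i\beta$ of the positive ground state $\varphi_0$ of $\tilde h(0)$. By (1) and Rouché's theorem, there are points $p'=(t,\tilde k,E)$ of the same energy with $t=i\beta+O(1/\beta)$, depending holomorphically on $\tilde k$ in a fixed ball about $0$. The identity holds for all of them. Letting $\beta\to\infty$ gives
$$\int\tilde v\,\partial_2(\varphi_0\varphi)=0$$
for the Bloch waves $\varphi$ of $\tilde h$ near the ground state. By Lemma 3 this holds for almost all its Bloch waves, and by completeness for all $\varphi\in H^1(\mathbb R^{d-1})$. Since $\varphi_0$ is positive and $C^1$, we get $\partial_2\tilde v=0$. This is impossible for a nonzero function of compact support.

*Step 2.* If $b(\phi_p,\phi_p)\not\equiv0$, we are done. Otherwise we change the crystal. The map $(k,k')\mapsto q=k'-k$ is a submersion on $Z$ off the diagonal. By Step 1 we can therefore choose a pair with $0\ne q\in(2\pi/\ell)\mathbb Z^d$ for some integer $\ell$, and with $b(\phi_k,\phi_{\pm k'})\ne0$ for both signs.

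Move each $n\in\mathbb Z^d$ by $2s\cos(q\cdot n)e_2$. Consider the resulting $\ell\mathbb Z^d$-periodic operator at quasimomentum $k+s\kappa$. At $s=0$, the eigenspace of $E_1(k)$ is spanned by the Bloch waves at the points of $k+(2\pi/\ell)\mathbb Z^d$ on the sphere. The perturbation is $O(s)$ from $H^1$ to $H^{-1}$. Its first-order matrix on this eigenspace has diagonal entries $\kappa\cdot w$, and it couples only momenta differing by $\pm q$.

A line meets the sphere at most twice. So $\phi_k,\phi_{k'}$ span an invariant block, whose off-diagonal entry is nonzero. The velocities are distinct, so for large generic $\kappa$ the whole matrix has simple spectrum. For small $s\neq0$ we obtain a simple Bloch wave $\phi^s$ tending in $H^1_{loc}$ to $c\phi_k+c'\phi_{k'}$, with $cc'\ne0$. Then
$$\int v(x-2se_2)\,\partial_2\big((\phi^s)^2\big)\,dx\to2cc'\,b(\phi_k,\phi_{k'})\ne0.$$
The displaced crystal, translated and rescaled, has the required property. ∎

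Fix this crystal. The Bloch transform identifies $L^2(\mathbb R^d)$ with $L^2(X)$, and $H_0$ with multiplication by $E$. Let $X_I$ be the set of rays with energy in $I$, and let $\Omega_\pm(H)=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$. By completeness, the vectors in Proposition 2 are $\zeta=\Omega_+(H_\omega)\psi$ with $\psi\in L^2(X_I)$. The *mass* of $\psi$ on a set is the integral of $|\psi|^2$ over it.

## 4. Three tools

**Displacements.** Moving the points $n\in\mathbb Z^d$ by $\delta_ne_2$, with $|\delta_n|\le\delta\le1$, changes the potential by some $W$. Put $W^{\rm lin}=-\sum\delta_n(\partial_2v)(\cdot-n)$. Transferring the translations to the test functions gives
$$\|W\|_{H^1\to H^{-1}}+\|W^{\rm lin}\|_{H^1\to H^{-1}}\le C\delta,\qquad\|W-W^{\rm lin}\|_{H^2\to H^{-2}}\le C\delta^2.\tag{4}$$
Only norms near the displaced points enter these estimates. Uniformly in $\omega$ and $t$, the operator $e^{-itH_\omega}$ is bounded on $H^s$ for $|s|\le2$. For $\chi\in C_c^\infty$, the operator $\chi(H_\omega)$ is uniformly bounded from $H^{-2}$ to $H^2$.

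**Packets.** A *packet* is a smooth function compactly supported in a small patch of regular rays, in a smooth gauge. For a packet $\psi$ and a smooth real $\varphi$, the *trajectories* of $e^{iN\varphi}\psi$ are
$$x=tw(k)-N\nabla\varphi(k),\qquad k\in\operatorname{supp}\psi.$$
They form a closed cone in $(x,t,N)$. Within bounded distance of any closed cone meeting it only at $0$, the local $H^2$ norms of $e^{-itH_0}e^{iN\varphi}\psi$ decay faster than any power of $|x|+|t|+N$. This follows by integration by parts in $k$.

Let $H$ be the operator of a finite modification, and let $W_N$ be uniformly bounded potentials whose supports recede to infinity. Suppose $t_N\to\infty$ and $\int_0^{t_N}\|W_Ne^{-itH_0}\psi\|\,dt\to0$. Cook's formula and dominated convergence give
$$e^{-it_N(H+W_N)}\Omega_+(H)\psi=e^{-it_NH_0}\psi+o(1).\tag{5}$$
If the integral over $(0,\infty)$ tends to $0$, they give $\Omega_+(H+W_N)\psi\to\Omega_+(H)\psi$.

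**Finiteness.** In a bounded energy range, the bands are locally the ordered eigenvalues of real-analytic Hermitian matrices. So the bands, the set of regular rays, $w$ and $|b(\phi_p,\phi_{p'})|$ are definable in the o-minimal structure $\mathbb R_{\rm an}$. We use these standard facts [DM]:

- A definable set is a finite union of cells. Cells, and their slices with the first coordinate fixed, are connected.
- A definable set with empty interior has null closure.
- The finite members of a definable family have bounded cardinality.

They have two consequences.

**(F1)** A definable local diffeomorphism has fibres of bounded size, and is a finite covering over an open set of full measure. Indeed, the fibre size is locally constant on such a set.

**(F2)** For a definable family of subsets of $\mathbb R^l$ with empty interior, there is $m$ such that no member contains a product of $l$ sets of size $m$. This follows by induction on $l$, applied to the set of points of $\mathbb R^{l-1}$ with infinite fibre.

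## 5. The mirror

**Proposition 5.** *Almost every $(E_0,\theta_0)\in\mathbb R\times S^{d-1}$ lies in a box $B=I\times\Theta$, with $I$ an open interval and $\Theta$ an open cap, having the following property. For each $m_*>0$ there is $c_*>0$ such that, if $\omega$ is a finite modification and $\psi\in L^2(X_I)$ has norm at most $1$ and mass at least $m_*$ on $\{(E,\theta)\in B\}$, then there are $\omega_N\to\omega$ with*
$$\liminf_{N\to\infty}|(\zeta,e^{-2iNH_{\omega_N}}\zeta)|\ge c_*,\qquad\zeta=\Omega_+(H_\omega)\psi.$$

### Step 1: the box

On regular rays, both $w$ and $(E,\theta)$ are local coordinates. By (F1), almost every $(E_0,\theta_0)$ lies in a box over which the regular rays form finitely many analytic sheets. Parametrize sheet $i$ by its velocity $y\in Y_i$. Denote its momentum, energy and periodic eigenfunction by $k_i(y)$, $\mathcal E_i(y)$ and $u_i(y;\cdot)$. With $L_i=k_i\cdot y-\mathcal E_i$,
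$$\nabla L_i=k_i,\qquad L_i''\,y=\nabla\mathcal E_i,\qquad\varkappa_i:=y\cdot\nabla\mathcal E_i\ne0.\tag{6}$$

Call two sheets, possibly equal, *companions* if their speeds $|w|$ agree identically on the box. Companions share $Y$, $\mathcal E$, $\varkappa$, and the velocity $y_0$ over $(E_0,\theta_0)$. After discarding a null set of points $(E_0,\theta_0)$ and shrinking the box, we have:

1. Sheets that are not companions have speed ranges with disjoint closures.
2. Distinct companions have distinct Hessians $L_i''(y_0)$.
3. For companions $i,j$, for $m=\pm1,\pm2$ and for every $n$, the function $E_n(k_i(y)+2mk_j(y))-\mathcal E(y)$ either vanishes near $y_0$ or is nonzero at $y_0$.

Condition 1 follows from analyticity. So does condition 2, because $L_i''\equiv L_j''$ would make $k_i-k_j$ constant, contrary to Lemma 3(b). Condition 3 holds because boundaries of definable sets are null.

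Number the sheets by increasing speed, ordering companions lexicographically by $L_i''(y_0)$.

### Step 2: a resolvent bound

For companions $i,j$, put $\rho=1-\tau$, $\eta=y/\tau$ and
$$M_m(\tau,y)=\mathcal E(\eta)-h\big(k_i(\eta)+2mk_j(y)\big).$$

**Claim.** *For $m=\pm1,\pm2$, the operator $\rho M_m^{-1}:H^{-1}(\mathbb T^d)\to H^1(\mathbb T^d)$ extends smoothly to a neighbourhood of $(1,y_0)$. At $\rho=0$ its range lies in $\ker M_m(1,y)\subset H^2$.*

Put $y'=(1+\rho/(1+2m))y$. By (6),
$$k_i(\eta)+2mk_j(y)=k_i(y')+2mk_j(y')+O(\rho^2),$$
$$\mathcal E(\eta)-\mathcal E(y')=\tfrac{2m}{1+2m}\varkappa\rho+O(\rho^2).$$
The bands are Lipschitz, so condition 3 gives $\|M_m^{-1}\|\le C/|\rho|$. Condition 3 also shows that $\ker M_m(1,y)$ has constant dimension and varies smoothly. The Schur complement of $M_m$ on this kernel is smooth and vanishes at $\rho=0$, so it equals $\rho F$ with $F$ smooth. The bound just proved makes $F$ invertible, and the claim follows.

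Shrink the box so that the claim holds with uniform bounds for $y,\eta\in Y$. Arrange also that $|\varkappa|$ and $|b(\phi_p,\phi_p)|$ are bounded above and below, and that $Y\cap\tau Y=\emptyset$ for $\tau\le1/2$.

### Step 3: definition of the mirror

Let $m_i$ be the mass of $\psi$ on sheet $i$. Fix $j$. Suppose first that $\psi$ is a sum of packets $\psi_i$ on the sheets $i\le j$ and of finitely many packets with directions outside $\overline\Theta$. We shall prove
$$\liminf|(\zeta,e^{-2iNH_{\omega_N}}\zeta)|\ge c_0m_j^4,\tag{7}$$
where $c_0>0$ depends only on the box.

This implies the proposition. For general $\psi$, discard the sheets above $j$ and approximate the rest in $L^2$. We obtain any lower bound smaller than
$$\max_j\Big(c_0m_j^4-2\big(\textstyle\sum_{i>j}m_i\big)^{1/2}\Big).$$
This continuous function is positive on the compact set $\{m_i\ge0,\ m_*\le\sum m_i\le1\}$, as one sees by taking the largest $j$ with $m_j>0$.

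Below, $C$ and $c$ depend only on the box. The notation $O'(\cdot)$ allows a power of $\log N$ and a constant depending on all the data except $N$.

Take a small $\lambda>0$ and $\alpha\in C_c^\infty(Y_j)$ with $|\alpha|\le1$, both to be chosen later. Put
$$\epsilon=\lambda N^{-1/2},\qquad K=\lambda^{-1/3},\qquad T=K\sqrt N,$$
$$v_\pm(y;z)=-\sum_{n\in\mathbb Z^d}e^{\mp2ik_j(y)\cdot(z-n)}(\partial_2v)(z-n).$$
The $v_\pm$ are mutually adjoint multipliers from $H^1(\mathbb T^d)$ to $H^{-1}(\mathbb T^d)$, smooth in $y$. For each companion $i$ of $j$, define a real phase $\vartheta_i(\tau,\eta)$ by $\vartheta_i(1/2,\eta)=0$ and
$$\partial_\tau\vartheta_i=\lambda^2|\alpha(y)|^2\sum_\pm\big\langle v_\pm u_i(\eta),M_{\pm1}^{-1}v_\pm u_i(\eta)\big\rangle,\qquad y=\tau\eta.\tag{8}$$
By Step 2, $\rho\,\partial_\tau\vartheta_i$ is smooth and bounded by $C$. Hence all $\eta$-derivatives of $\vartheta_i$ are $O'(1)$ for $\rho\ge T/N$.

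Put $\vartheta_{i,N}=\vartheta_i(1-T/N,\cdot)$, $A_+=\alpha e^{-2i\vartheta_{j,N}}$ and $A_-=\overline{A_+}$. Define $\omega_N$ by moving the points $n\in\mathbb Z^d$ by $\delta_ne_2$, where
$$\delta_n=\epsilon\sum_\pm A_\pm(n/N)\,e^{\pm2iNL_j(n/N)}.$$
For large $N$ we have $\omega_N\in\mathbb D$, and $\omega_N\to\omega$. Write $H=H_\omega$ and $H_N=H_{\omega_N}=H+W$.

Obtain $\psi_N$ from $\psi$ by multiplying its component on each companion $i$ of $j$ by $e^{-i\vartheta_{i,N}(w)}$. Set $g_s=e^{-i(N+s)H_0}\psi_N$.

Fix $\chi\in C_c^\infty$ equal to $1$ on $I$. By (4), $\chi(H_N)\to\chi(H)$ in norm. Also $\chi(H)-\chi(H_0)$ is compact, and $g_s\to0$ weakly. Interpolating with the $H^2$ bounds, we get
$$\sup_{|s|\le T}\|\chi(H_N)g_s-g_s\|_1\to0.\tag{9}$$

### Step 4: evolution up to time $N-T$

We show that
$$\|e^{-i(N-T)H_N}\zeta-g_{-T}\|\le C\lambda^{4/3}+o(1).\tag{10}$$

The trajectories of packets on slower sheets, or with directions outside $\overline\Theta$, miss the mirror until time $(1+c)N$. These packets are covered by (5).

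Now let $i$ be a companion of $j$. Stationary phase gives
$$e^{-itH_0}\psi_i=t^{-d/2}a_i(x/t)\,e^{itL_i(x/t)}\,u_i(x/t;x)+O(t^{-1})\quad\text{in }H^1.\tag{11}$$
Here $a_i$ is $\psi_i\circ k_i$ times a fixed smooth nonzero factor, and $\|a_i\|_{L^2}^2=m_i$. The error involves finitely many derivatives of $\psi_i$. So (11) also holds for the components of $\psi_N$, with error $O'(t^{-1})$.

Use the variables $\tau=t/N\in[1/2,1-T/N]$, $y=x/N$ and $z=x$. Put $\Phi_m=\tau L_i(\eta)+2mL_j(y)$. For a profile $U(\tau,y;z)$ periodic in $z$,
$$(i\partial_t-H_0)\big(e^{iN\Phi_m}U\big)=e^{iN\Phi_m}\big(M_m+iN^{-1}\mathcal T_m+N^{-2}\Delta_y\big)U,$$
$$\mathcal T_m=\partial_\tau+2(-i\nabla_z+\nabla_y\Phi_m)\cdot\nabla_y+\Delta_y\Phi_m.$$
Taylor expansion shows that $W^{\rm lin}=\epsilon\sum_\pm e^{\pm2iNL_j}B_\pm$, where $B_\pm=A_\pm v_\pm$, up to an error $O'(\epsilon/N)$ from $H^1$ to $H^{-1}$.

Write $u=u_i(\eta)$. Differentiate the eigenvalue equation twice in $k$, pair with $u$, and contract with $\Phi_0''=(\tau E'')^{-1}$. This gives
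$$\big\langle u,(2(-i\nabla_z+k_i)-\eta)\cdot\nabla_yu\big\rangle+\Delta_y\Phi_0=\frac d{2\tau}.$$
Consequently, for scalar $f(\tau,\eta)$,
$$\big\langle u,\mathcal T_0(\tau^{-d/2}fu)\big\rangle=\tau^{-d/2}(\partial_\tau f)(\tau,\eta).\tag{12}$$

Define
$$U^0=\tau^{-d/2}a_i(\eta)e^{-i\vartheta_i}u,\qquad U_{\pm1}=\epsilon M_{\pm1}^{-1}B_\pm U^0,\qquad U_{\pm2}=\epsilon M_{\pm2}^{-1}B_\pm U_{\pm1}.$$
Let $U^c\perp u$ solve
$$M_0U^c=\epsilon(B_+U_{-1}+B_-U_1)-iN^{-1}\mathcal T_0U^0.$$
This is possible because the right side is orthogonal to $u$, by (8) and (12). Put $U_0=U^0+U^c$ and
$$\Psi=N^{-d/2}\sum_{|m|\le2}e^{iN\Phi_m}U_m.$$

In $L^2(dy;H^1_z)$, Step 2 gives
$$\|U_{\pm1}\|\le C\epsilon/\rho,\qquad\|U_{\pm2}\|\le C\epsilon^2/\rho^2,\qquad\|U^c\|=O'\big(1/(N\rho)\big).\tag{13}$$
Each $y$-derivative multiplies these bounds by $O'(1)$. A $\tau$-derivative multiplies them by $C/\rho+O'(1)$.

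Bounds on profiles transfer to functions of $x$. Freezing $y$ on unit cubes shows that, for $|s|\le2$,
$$\|N^{-d/2}e^{iN\Phi_m}U(x/N;x)\|_s\le C\|U\|_{L^2_yH^s_z}+O(N^{-1})\|U\|_{C^l_yH^s_z},$$
with $l$ depending only on $d$.

Note that $\epsilon\le N^{-1/2}\le\rho$. After the cancellations built into the definitions, the following terms of $(i\partial_t-H_N)\Psi$ remain.

- The terms $N^{-1}\mathcal T_mU_m$ with $m\ne0$, and $\epsilon B_\pm U_m$ with $|m|=2$. Their $H^{-1}$ norms are at most $C\epsilon/(N\rho^2)+O'(N^{-3/2}/\rho)$.
- The terms $N^{-1}\mathcal T_0U^c$, $\epsilon B_\pm U^c$ and $N^{-2}\Delta_yU_m$, and the Taylor error in $W^{\rm lin}$. These are $O'(N^{-3/2}/\rho)$.
- The term $(W-W^{\rm lin})\Psi$. By Step 2, $U_{\pm1}$ is the sum of a part of size $C\epsilon/\rho$ in $H^2$ and a part of size $C\epsilon$ in $H^1$. Apply the second bound of (4) to $U^0$ and to the former part. Apply the first bound to everything else. The result in $H^{-2}$ is $C\epsilon^2$ plus terms of the sizes above.

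The potential $H-H_0$ vanishes on the support of $\Psi$. Therefore
$$\|(i\partial_t-H_N)\Psi\|_{-2}\le C\Big(\frac\epsilon{N\rho^2}+\epsilon^2\Big)+O'\big(N^{-3/2}/\rho\big).$$
The integral over $N/2\le t\le N-T$ is at most $C(\lambda/K+\lambda^2)+o(1)$.

At $t=N/2$, the function $\Psi$ agrees with $e^{-itH_N}\Omega_+(H)\psi_i$ up to $o(1)$, by (5) and (11). At $t=N-T$, it agrees with the $i$-th component of $g_{-T}$ up to $C\lambda/K+o(1)$, by (11) and (13). Duhamel's formula now gives (10) in $H^{-2}$. Apply $\chi(H_N)$, and use (9) and $\chi(H_N)\zeta\to\zeta$, to obtain (10) in $L^2$.

### Step 5: the reflection

By (10) and symmetry, $(\zeta,e^{-2iNH_N}\zeta)$ equals $(g_{-T},e^{-2iTH_N}g_{-T})$ up to $C\lambda^{4/3}+o(1)$.

Put $\tilde g_s=\chi(H_N)e^{-i(s+T)H_N}g_{-T}$. For $|s|\le T$, the norm of $(H-H_0)g_s$ decays rapidly in $N$. So Duhamel's formula, (4) and (9) give $\|\tilde g_s-g_s\|_1\le C\lambda K+o(1)$. Moreover,
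$$\frac d{ds}(g_{-s},\tilde g_s)=-i\big(g_{-s},(H_N-H_0)\tilde g_s\big).$$
The free term $(g_T,g_{-T})=(\psi_N,e^{-2iNH_0}\psi_N)$ tends to $0$ by nonstationary phase. Since $\lambda^2K^2=\lambda^{4/3}$, integration and (4) yield
$$\Big|(\zeta,e^{-2iNH_N}\zeta)+i\int_{-T}^T(g_{-s},W^{\rm lin}g_s)\,ds\Big|\le C\lambda^{4/3}+o(1).\tag{14}$$

For $y=n/N$ and $s=\sigma\sqrt N$, the phase in (11) is
$$(N+s)L_i\Big(\frac n{N+s}\Big)=NL_i(y)-s\mathcal E(y)+\tfrac12\varkappa(y)\sigma^2+o(1).$$
Let $F_K(y)=\int_{-K}^Ke^{i\varkappa(y)\sigma^2}d\sigma$. Let $b_{ii'}(y)$ be the value of $b$ on the Bloch waves of sheets $i,i'$ with velocity $y$. Up to $o(1)$, the integral in (14) equals
$$\lambda\sum_{i,i',\pm}N^{-d}\sum_{y\in N^{-1}\mathbb Z^d}A_\pm\,a_ia_{i'}\,e^{-i\vartheta_{i,N}-i\vartheta_{i',N}}\,b_{ii'}F_K\,e^{iN(L_i+L_{i'}\pm2L_j)},$$
where $i,i'\le j$ are companions of $j$.

With the plus sign, the phase $L_i+L_{i'}+2L_j$ is not affine, since its Hessian sends $y$ to $4\nabla\mathcal E\neq0$. With the minus sign, the phase is not affine unless $i=i'=j$, by our ordering. The gradient of a non-affine analytic phase lies in $2\pi\mathbb Z^d$ only on a closed null set. The amplitudes are bounded and have derivatives $O'(1)$. Summation by parts away from that null set shows that all these terms tend to $0$.

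In the remaining term, $\vartheta_{j,N}$ cancels by the choice of $A_-$. Its limit is
$$\lambda\int\bar\alpha\,a_j^2\,b_{jj}\,F_K\,dy.$$
For small $\lambda$ we have $|F_K|\ge c$, since $|F_K|\to\sqrt{\pi/|\varkappa|}$ uniformly. Choose $\alpha$ to approximate the phase of $a_j^2b_{jj}F_K$. The left side of (7) is then at least $c\lambda m_j-C\lambda^{4/3}$. Taking $\lambda$ to be a small constant times $m_j^3$ proves (7), and hence Proposition 5. ∎

## 6. Steering the wave into the boxes

The constant in Proposition 5 depends on the box, and $\psi$ might concentrate near exceptional directions. We use planar gratings to send a fixed fraction of any $\psi$ into finitely many fixed boxes. Throughout this section, energies lie in a bounded range.

### Geometry

For a primitive $e\in\mathbb Z^d$, choose a basis $n_0,\dots,n_{d-1}$ of $\mathbb Z^d$ with $e\cdot n_0=1$ and $e\cdot n_l=0$ for $l\ge1$. Let $\Lambda=\mathbb Z^d\cap e^\perp$ and $\kappa=(k\cdot n_l)_{l\ge1}$. For $P\in\mathbb N$ put
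$$\varpi(p)=(E,\ P\kappa\bmod2\pi).$$
We restrict $\varpi$ to the regular rays with $w\cdot e\ne0$. These have full measure, and on them $\varpi$ is a local diffeomorphism.

**Lemma 6.** *For almost every $E_0$ there are an open interval $I\ni E_0$, a choice of $e$ and $P$, and finitely many boxes from Proposition 5 whose intervals contain $I$, such that for almost every $p\in X_I$:*

*(a) no ray in the $\varpi$-fibre of $p$ has direction $-\theta(p)$;*

*(b) some ray $p'$ in this fibre lies over one of the boxes and satisfies $b(\overline{\phi_{p'}},\phi_p)\ne0$.*

*Proof.* (a) Pairs of regular rays with equal energies and opposite directions form a definable analytic manifold, locally parametrized by $k$. It has finitely many components. On none of them is $k'-k$ constant, since that would force equal velocities.

If $\varpi(p)=\varpi(p')$ on a positive-measure subset of a component, then $\kappa'-\kappa$ is constant on that component. The nonzero differential of $k'-k$ then takes values in $\mathbb Re$. So each component excludes at most one line $\mathbb Re$. As $d\ge2$, some $e$ works for all $P$.

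(b) Decompose the rays into cells in the coordinates $(E,\kappa,k\cdot n_0)$. Up to a null set, we get finitely many analytic graphs over open cells $D$ in $(E,\kappa)$-space. Let $E_0$ avoid the endpoints of their energy ranges, and be such that almost every $(E_0,\theta)$ lies in a box.

For each $D$ meeting $\{E=E_0\}$, we can choose an open cube $Q$ and a small $I$ with $I\times Q\subset D$, such that the time reversals $(n,-k)$ of the rays over $I\times Q$ lie over a single box. Take one $I$ for all these cells, disjoint from the energy ranges of the other cells.

Let $p$ lie over $(E,\kappa)\in D$, with $E\in I$. As a function of $\kappa''$ in the connected slice $D_E$, the quantity $|b(\phi_{(E,\kappa'')},\phi_p)|^2$ is analytic. It is nonzero at $\kappa''=\kappa$, by regularity. So its zero set has empty interior. By (F2), for one large $P$ and all $p$, it is nonzero at some point of $Q\cap(-\kappa+\frac{2\pi}P\mathbb Z^{d-1})$. Let $p'$ be the time reversal of that ray. ∎

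By (F1), the fibres of $\varpi$ have at most $J$ points, for some $J$. Over an open set of full measure, $\varpi$ is a covering with no opposite directions in any fibre. From now on packets are supported over this set. Absorbing Jacobians, we write $\psi\in L^2(X_I)$ as a vector $(\psi_i(z))_i$, where $i$ runs over the fibre of $z$.

### One grating

Let $G^s$ be the change of potential caused by moving the points of $P\Lambda$ by $se_2$, for small $s$. Apply Floquet decomposition along $P\Lambda$, and then Birman's theorem on the cylinder. This shows that $\Omega_\pm(H_0+G^s)$ exist and have equal ranges. The unitary $S^s=\Omega_+^*\Omega_-$ commutes with $H_0$ and with translations by $P\Lambda$. So it acts by unitary matrices $S^s_{ji}(z)$.

**Lemma 7.** *Let $0\neq s_l\to0$ and $i\ne j$. For almost every $z$ with $b(\overline{\phi_j},\phi_i)\ne0$, there is $l$ with $S^{s_l}_{ji}(z)\ne0$.*

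*Proof.* For a packet $\psi$, (4) gives $\int_{\mathbb R}\|G^se^{-itH_0}\psi\|_{-1}dt=O(s)$. Combine Cook's formula with the identity $\Omega_\pm=(H_0+G^s+i)^{-1}\Omega_\pm(H_0+i)$. This gives
$$\sup_t\|(\Omega_\pm-1)e^{-itH_0}\psi\|_1=O(s).$$
In particular $\|(S^s-1)\psi\|=O(s)$. For another packet $\psi'$,
$$\langle\psi',(S^s-1)\psi\rangle=-i\int\langle G^se^{-itH_0}\psi',\Omega_-e^{-itH_0}\psi\rangle\,dt.$$
Removing $\Omega_-$ and linearizing $G^s$ each cost $O(s^2)$. Now apply Plancherel's theorem in $(t,n)\in\mathbb R\times P\Lambda$. It shows that $s^{-1}S^s_{ji}$ converges weakly in $L^2_{loc}$ to a nowhere vanishing multiple of $b(\overline{\phi_j},\phi_i)$. This weak limit vanishes almost everywhere on the set where all $S^{s_l}_{ji}$ vanish. ∎

Fix $s$, and let $G_N$ be the translate of $G^s$ by $Nn_0$, for $N\in\mathbb N$. Its scattering matrix is
$$(S_N)_{ji}=e^{iN(k_i-k_j)\cdot n_0}S^s_{ji}.$$
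Let $\Pi_\pm$ be multiplication by the indicator of $\{\pm w\cdot e>0\}$, and put $R_N=S_N\Pi_++\Pi_-$.

**Lemma 8.** *If $H$ is the operator of a finite modification and $\psi\in L^2(X_I)$, then*
$$\Omega_+(H+G_N)R_N\psi\to\Omega_+(H)\psi.$$

*Proof.* Packets with $w\cdot e<0$ never reach the grating, and Section 4 applies. By density, it remains to treat $\psi$ compactly supported in a small patch of a sheet $i$ with $w_i\cdot e>0$.

Such a ray meets the grating at time $N\tau$, where $\tau=1/(w_i\cdot e)$. Suppose first that $\tau_1<\tau<\tau_2\le2\tau_1$ on the support of $\psi$. We prove
$$\limsup\|\Omega_+(H+G_N)S_N\psi-\Omega_+(H)\psi\|\le C(\tau_2-\tau_1)\|\psi\|,\tag{15}$$
with $C$ independent of $\psi$. We may assume that $\psi$ is a packet. Put $t_l=N\tau_l$ and $f=e^{-it_1H_0}\psi$. Let $H'$ denote either $H$ or $H_0$.

*Before the crossing.* By (5),
$$e^{-it_1(H'+G_N)}\Omega_+(H')\psi=f+o(1).\tag{16}$$
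Likewise $\Omega_+(H_0+G_N)S_N\psi=\Omega_-(H_0+G_N)\psi\to\psi$.

*During the crossing.* Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ for $|x|\ge1/(4|e|)$. Put $\chi_N=\chi(\cdot/N)$. Then $\chi_Nf=f+o(1)$ and $\chi_N(H-H_0)=0$, and $[\Delta,\chi_N]=O(1/N)$ from $H^1$ to $L^2$. Duhamel's formula gives
$$\|e^{-it(H'+G_N)}f-\chi_Ne^{-it(H_0+G_N)}f\|\le C(t/N)\|\psi\|+o(1).$$
So the two evolutions of $f$ over time $t_2-t_1$ differ by at most $C(\tau_2-\tau_1)\|\psi\|+o(1)$.

*After the crossing.* The $j$-th component of $S_N\psi$ is $e^{iN\varphi}$ times a fixed $L^2$ function, where $\varphi=(k_i-k_j)\cdot n_0$. Approximate that function by packets supported where $\tau<\tau_2$.

Regard $k_i$ as a function of $k_j$. The relations $dk_i-dk_j=e\,d\varphi$ and $w_i\cdot dk_i=w_j\cdot dk_j$ give $\nabla\varphi=\tau(w_j-w_i)$. The trajectories are therefore
$$x=N\tau w_i+(t-N\tau)w_j.$$
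For $t\ge t_2$ they avoid the plane $e\cdot x=N$. By Lemma 6(a), they also avoid the origin. Cook's formula gives
$$e^{-it_2(H'+G_N)}\Omega_+(H'+G_N)S_N\psi=e^{-it_2H_0}S_N\psi+o(1).\tag{17}$$

For $H'=H_0$, these statements show that $f$ evolves over time $t_2-t_1$ into $e^{-it_2H_0}S_N\psi+o(1)$. The same then holds for $H'=H$, up to the crossing error. Together with (16) and (17) for $H'=H$, this proves (15).

Finally, cut $\psi$ into $O(1/\delta)$ orthogonal pieces, on each of which $\tau$ varies by at most $\delta$. By Cauchy–Schwarz, the errors (15) sum to $O(\delta^{1/2})$. Let $\delta\to0$. ∎

For fixed $N$, we may truncate the grating to a very large ball. By dominated convergence in Cook's formula, this changes $\Omega_+(H+G_N)R_N\psi$ arbitrarily little. The resulting set is again a finite modification, and it is close to the old one when $N$ is large.

For $i\ne i'$, the analytic function $(k_i-k_{i'})\cdot n_0$ is nowhere locally constant, by Lemma 3(b). So the cross terms in $|(R_N\psi)_j|^2$ disappear by the Riemann–Lebesgue lemma:
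$$|R_N\psi|^2\rightharpoonup M^s_+|\psi|^2\quad\text{weakly in }L^1.\tag{18}$$
Here $M_+^s(z)$ is the stochastic matrix whose $i$-th column is $(|S^s_{ji}|^2)_j$ if $w_i\cdot e>0$, and the $i$-th unit vector otherwise. A grating at $-Nn_0$ gives a matrix $M^s_-$ in the same way, with the two signs exchanged.

### Proof of Proposition 2

Take $I$ from Lemma 6, and let $X^*$ be the set of rays over its boxes. Choose small nonzero $s_l\to0$ and put
$$M=\sum_{l\ge1}2^{-l}\,\frac{M_+^{s_l}+M_-^{s_l}}2=\frac12\Big(1+\sum_{l\ge1}2^{-l}\big(|S^{s_l}_{ji}|^2\big)_{j,i}\Big).$$
For almost every $z$, this matrix is doubly stochastic, has positive diagonal, and has size at most $J$. Its powers therefore converge to the average over each communicating class. By Lemmas 6(b) and 7, each class meets $X^*$.

Let $\zeta=\Omega_+(H_\omega)\psi$, with $\psi\in L^2(X_I)$ a unit vector. By dominated convergence, there is $n$ with
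$$\int_{X^*}M^n|\psi|^2>\frac1{2J}.$$
The matrix $M^n$ is a convex combination, with coefficients independent of $z$, of products of $n$ matrices $M^{s_l}_\pm$. So one such product satisfies the same strict inequality.

Insert the corresponding truncated gratings one after another, each sufficiently far away. At each stage use Lemma 8. Use also (18), tested against the indicator of $X^*$ pulled back by the remaining matrices. We obtain a finite modification $\omega'$ and a unit vector $\psi'\in L^2(X_I)$ such that:

- $\omega'$ is as close to $\omega$ as we wish;
- $\Omega_+(H_{\omega'})\psi'$ is as close to $\zeta$ as we wish;
- $\psi'$ has mass at least $1/(3J)$ on $X^*$.

One of the finitely many boxes therefore carries a mass bounded below in terms of $I$ alone. Proposition 5, applied to $\omega'$ and $\psi'$, gives an echo whose size is bounded below in terms of $I$ alone. It occurs at arbitrarily late times, for sets arbitrarily close to $\omega'$. This proves Proposition 2, and with it the Theorem. ∎
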